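\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frake}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\ord}{\operatorname{ord}}
\DeclareMathOperator*{\mean}{mean}

\begin{document}

\title{Borcherds products and arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruinier showed that an infinite admissible family of special divisors always supports the divisor of a Borcherds product of non-zero weight. We give a short proof which does not use Eisenstein series for the Weil representation. On a suitable arithmetic progression, a modular form obstructing the product would agree, up to a cusp form, with a series of divisor sums times a power of the Jacobi theta function.
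\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix an even lattice $(L,Q)$ of signature $(n,2)$, and write $L'$ for its dual and $L^-$ for $(L,-Q)$. Let $X_\Gamma$ be the quotient of the associated hermitian domain by a congruence subgroup $\Gamma\subset\Orth(L)$ which acts on the domain and fixes every element of $L'/L$. For $\mu\in L'/L$ and $m>0$, the hyperplanes $\lambda^\perp$ with $\lambda\in\mu+L$ and $Q(\lambda)=m$ add up to the special divisor $Z(m,\mu)=Z(m,-\mu)$ on $X_\Gamma$.

Let $\rho_L$ be the Weil representation of $\Mp_2(\Z)$ on $\C[L'/L]$. Suppose that $f$ is a weakly holomorphic modular form of weight $1-n/2$ for $\rho_{L^-}$ whose coefficients $c_f(l,\mu)$ with $l\leq0$ are integers. Borcherds \cite[Theorem 13.3]{Bo1} attaches to $f$ a meromorphic modular form $\Psi(f)$ for $\Gamma$, its \emph{Borcherds product}, of weight $c_f(0,0)/2$ and with divisor $\frac12\sum_{\mu}\sum_{m>0}c_f(-m,\mu)Z(m,\mu)$. Up to constant factors, $\Psi$ takes sums to products.

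Following \cite{Br}, a subset $\calS\subset\Q_{>0}\times L'/L$ is \emph{admissible} if it has these two properties:
\begin{enumerate}
\item If $(m,\mu)\in\calS$, then $m\in Q(\mu+L)$.
\item For each prime $p$ dividing $2|L'/L|$, the valuation $\ord_p(m)$ is bounded above on $\calS$.
\end{enumerate}
The purpose of this note is to give a simpler proof of the main theorem of \cite{Br}.

\begin{theorem}[Bruinier]\label{thm:main}
If $n\geq2$ and $\calS$ is infinite and admissible, then some Borcherds product of non-zero weight has as its divisor a linear combination of the $Z(m,\mu)$ with $(m,\mu)\in\calS$.
\end{theorem}

Earlier versions are due to Bruinier, Burgos, and K\"uhn for Hilbert modular surfaces \cite[Section 4]{BBK} and to Maulik for moduli of K3 surfaces \cite[Theorem 3.1]{Ma}. The proof in \cite{Br} rests on a lower bound for the coefficients of the Eisenstein series of weight $1+n/2$ for $\rho_L$, as does the later work \cite{BM} on cones of special divisors. That bound is read off from the formulas of Bruinier and Kuss \cite{BK}, which involve local densities and Dirichlet $L$-values and differ for even and odd $n$. Lattices of signature $(2,2)$ and Witt rank $2$ need a further argument.

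We keep the general plan of \cite{BBK} and \cite{Br}: pass to weight $1+n/2$ by Serre duality, and use that cusp forms have small coefficients. However, we neither construct the Eisenstein series for $\rho_L$ nor compute its coefficients. Since $\calS$ is infinite, we may restrict to a single arithmetic progression. There a hypothetical obstruction has, up to a negative factor, the same values at the cusps as
\[
\Big(\sum_{\substack{t>0\\ t\equiv t_0\ (M)}}\ \sum_{d\mid t}\chi(d)\frac td\,q^t\Big)\Big(\sum_{j\in\Z}q^{Mj^2}\Big)^{n-2},
\]
where $\chi$ is a real Dirichlet character. The coefficients of this product are visibly large. No local density is evaluated, and neither the parity of $n$ nor the Witt rank plays a role. The method of matching two modular forms at all rational points is classical; see Hardy's work on sums of squares \cite{Ha}.

At the end we point out that the second theorem of \cite{Br} does not require Eisenstein series for the Weil representation either.

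\begin{theorem}[Bruinier]\label{thm:quot}
For $n\geq1$, any Borcherds product can be written as $\Psi_1/\Psi_2$ with Borcherds products $\Psi_1,\Psi_2$ that have no poles on $X_\Gamma$.
\end{theorem}

\section{Preliminaries}

We write $\tau=x+iy$ for the variable in the upper half plane, $e(z)=e^{2\pi iz}$, and $q=e(\tau)$. Until Section \ref{sect:quot} we assume that $n\geq2$. Put
\[
\kappa=1+n/2,\qquad N=2^{n+2}|L'/L|,\qquad \chi=\leg{N}{\cdot}.
\]
Then $NL'\subset L$, and $\chi$ is an even real Dirichlet character modulo $N$.

Let $(\frake_\mu)$ be the standard basis of $\C[L'/L]$, and let $M_k(\rho_L)\subset M_k^!(\rho_L)$ be the spaces of holomorphic and weakly holomorphic modular forms of weight $k$ for $\rho_L$. We expand $g\in M_\kappa(\rho_L)$ as
\[
g=\sum_\mu g_\mu\frake_\mu=\sum_{m,\mu}b_g(m,\mu)\,q^m\frake_\mu .
\]
Here and below, the indices satisfy $m\geq0$ and $m\in\Z+Q(\mu)$. The action of the center of $\Mp_2(\Z)$ gives $b_g(m,\mu)=b_g(m,-\mu)$. As in \cite{Br}, we use the following two general results, which are \cite[Theorem 3.1]{Bo2} and \cite[Theorem 5.6]{McG}.

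\begin{theorem}[Borcherds, McGraw]\label{thm:duality}
\textup{(i)} Let $P=\sum_{m,\mu}c(m,\mu)q^{-m}\frake_\mu$ be a finite sum with $c(m,\mu)=c(m,-\mu)$. If $\sum_{m,\mu}c(m,\mu)b_g(m,\mu)=0$ for all $g\in M_\kappa(\rho_L)$, then there is an $f\in M^!_{2-\kappa}(\rho_{L^-})$ such that $f-P$ involves only positive powers of $q$.

\textup{(ii)} The space $M_\kappa(\rho_L)$ has a basis with rational Fourier coefficients.
\end{theorem}

\subsection{Scalar valued modular forms}

Let $\vartheta(\tau)=\sum_{j\in\Z}q^{j^2}$. By a \emph{scalar form} of weight $k\in\frac12\Z$ we mean a holomorphic modular form for some principal congruence subgroup $\Gamma(4R)$, with the automorphy factor of $\vartheta^{2k}$. The components $g_\mu$ above are examples. A substitution $\tau\mapsto a\tau+b$ with $a\in\Z_{>0}$ and $b\in\Q$ preserves this kind of transformation law, after enlarging $R$.

We need two classical facts. First, the coefficients $a(t)$ of a scalar cusp form of weight $\kappa$ satisfy
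\begin{equation}\label{eq:cusp}
a(t)=O(t^{\kappa-6/5}).
\end{equation}
For $\kappa\geq5/2$ this follows from the trivial bound $O(t^{\kappa/2})$, and for $\kappa=2$ it is Rankin's bound $O(t^{\kappa/2-1/5})$ from \cite{Ra}. Second, put
\[
\sigma(t)=\sum_{d\mid t}\chi(d)\frac td .
\]
By Hecke \cite{He}, there is a constant $C_0$ such that
\begin{equation}\label{eq:hecke}
\frac{C_0}{y}+\sum_{t>0}\sigma(t)q^t
\end{equation}
transforms with weight $2$ under $\Gamma(N)$. (Up to the factor $-8\pi^2$, it is the limit of $\sum_{(c,d)\neq(0,0)}\chi(c)(c\tau+d)^{-2}|c\tau+d|^{-\eps}$ as $\eps\to0^+$.) Since $\sigma$ is multiplicative and $\chi(p)\in\{0,\pm1\}$, we have for every $\eps>0$
\begin{equation}\label{eq:sigma}
\sigma(t)\geq t\prod_{p\mid t}(1-1/p)\gg_\eps t^{1-\eps}.
\end{equation}

\subsection{Values at the cusps}

For a scalar form $F$ of weight $k$ and $\alpha\in\Q$ we put
\[
[F](\alpha)=\lim_{y\to0^+}y^kF(\alpha+iy).
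\]
This is a non-zero multiple of the constant term of $F$ at the cusp $\alpha$. Every cusp has a representative in $\Q$, so $F$ is a cusp form if $[F]=0$. Clearly $[F_1F_2]=[F_1][F_2]$.

Such limits are computed by Riemann sums. Let $Y$ be a non-empty periodic subset of a lattice of rank $r$, and let $Q^+$ be a positive definite real quadratic form on that lattice. For a periodic function $\psi$ on $Y$ we have
\begin{equation}\label{eq:riemann}
\lim_{y\to0^+}y^{r/2}\sum_{\lambda\in Y}\psi(\lambda)e^{-2\pi yQ^+(\lambda)}=C\cdot\mean_{\lambda\in Y}\psi(\lambda),
\end{equation}
where the mean is taken over a period and $C>0$ does not depend on $\psi$.

Choose an orthogonal decomposition of $L\otimes\R$ into a positive and a negative definite subspace, and let $Q^+$ be obtained from $Q$ by changing the sign on the second. The Siegel theta function
\[
\Theta(\tau)=\sum_\mu\Theta_\mu(\tau)\frake_\mu,\qquad
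\Theta_\mu(\tau)=\sum_{\lambda\in\mu+L}e(xQ(\lambda))\,e^{-2\pi yQ^+(\lambda)},
\]
satisfies
\begin{equation}\label{eq:theta}
\Theta(\gamma\tau)=\phi(\tau)^n(c\bar\tau+d)\,\rho_L(\gamma)\Theta(\tau)
\end{equation}
for $\gamma=\left(\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right),\phi\right)\in\Mp_2(\Z)$, where $\phi(\tau)^2=c\tau+d$; see \cite[Theorem 4.1]{Bo1}.

\begin{lemma}\label{lem:theta}
If $g\in M_\kappa(\rho_L)$ has constant term $\frake_0$, then $y^\kappa(g+\Theta)(\alpha+iy)\to0$ as $y\to0^+$, for every $\alpha\in\Q$.
\end{lemma}

\begin{proof}
Choose $\gamma$ with $\alpha=-d/c$, and let $\tau=\alpha+iy$. Then $c\bar\tau+d=-(c\tau+d)$, so that \eqref{eq:theta} gives
\[
(g-\Theta)(\gamma\tau)=\phi(\tau)^{2\kappa}\rho_L(\gamma)(g+\Theta)(\tau).
\]
Here $|\phi(\tau)^{2\kappa}|=|cy|^\kappa$. The left hand side tends to $\frake_0-\frake_0=0$, because $\Im(\gamma\tau)\to\infty$.
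\end{proof}

\section{Proofs}

\subsection{Restriction to an arithmetic progression}

Let $\calS$ be infinite and admissible. For $(m,\mu)\in\calS$ the number $N^2m$ is an integer. By condition (2) we can choose a power $M$ of $N$, with even exponent, such that
\begin{equation}\label{eq:M}
\ord_p(4N^3m)\leq\ord_p(M)\qquad\text{for all $p\mid N$ and all $(m,\mu)\in\calS$.}
\end{equation}
By the pigeonhole principle we can fix $(m_0,\mu)\in\calS$ such that the progression
\[
T=t_0+M\Z,\qquad t_0=N^2m_0,
\]
contains $N^2m$ for infinitely many $m$ with $(m,\mu)\in\calS$. Note that $0\notin T$ by \eqref{eq:M}. The set
\[
\Lambda=\{\lambda\in N(\mu+L):\ Q(\lambda)\in T\}
\]
is a union of cosets of $ML$ in $L$, and it is non-empty by condition (1). The next lemma is a form of the familiar stability of representation numbers modulo high prime powers, cf.~\cite[Hilfssatz 13]{Si}.

\begin{lemma}\label{lem:uniform}
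Let $M'\geq M$ be a power of $N$. Then all fibers of $Q:\Lambda/M'L\to T/M'\Z$ have the same size.
\end{lemma}

\begin{proof}
Let $t\in T$. By \eqref{eq:M}, $\gcd(4Nt_0,M')$ divides $M$ and hence $t-t_0$. The map $z\mapsto z+Nz^2$ is injective on $\Z/M'\Z$, since $1+N(z+z')$ is always a unit, and so it is bijective. Therefore we can solve
\[
t\equiv t_0+4Nt_0(z+Nz^2)=(1+2Nz)^2t_0\pmod{M'}.
\]
Multiplication by $1+2Nz$ permutes $N(\mu+L)/M'L$ and carries the fiber over $t_0$ onto the fiber over $t$.
\end{proof}

Now suppose that $g\in M_\kappa(\rho_L)$ has constant term $\frake_0$. On functions of period $1$, the operator
\[
\Pi F(\tau)=\frac1M\sum_{j=1}^Me(-jt_0/M)\,F(\tau+j/M)
\]
deletes the Fourier terms with index outside $T$. Applied to $g_\mu(N^2\tau)$ and to \eqref{eq:hecke}, it yields scalar forms
\[
G=\sum_{t\in T,\ t>0}b_g(t/N^2,\mu)\,q^t,\qquad E=\sum_{t\in T,\ t>0}\sigma(t)\,q^t
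\]
of weights $\kappa$ and $2$. Indeed, the term $C_0/y$ is deleted because $0\notin T$, and $E$ is holomorphic at the cusps because its coefficients grow polynomially. Put
\[
H(\tau)=E(\tau)\,\vartheta(M\tau)^{n-2}.
\]

\begin{proposition}\label{prop:key}
There is a constant $C>0$ such that $G+CH$ is a cusp form.
\end{proposition}

\begin{proof}
Write $\alpha\in\Q$ as $\alpha=\beta+a/c$, where $\beta\in\Z[1/N]$ and $c>0$ is prime to $aN$. Put
\[
u=\mean_{t\in T}e(\beta t),\qquad s=\mean_{j\in\Z}e(aj^2/c).
\]
Since $c$ is odd, the normalized Gauss sum $s$ satisfies $s^4=c^{-2}$. It is multiplied by $\leg{a'}{c}$ when $a$ is multiplied by a unit $a'$ modulo $c$. Let $\doteq$ denote equality up to a positive factor independent of $\alpha$. It suffices to show that
\begin{equation}\label{eq:goal}
-[G](\alpha)\doteq u\,\chi(c)\,c^{-2}s^{n-2}\doteq[H](\alpha).
\end{equation}

We begin with $G$. By Lemma \ref{lem:theta}, we may replace $g$ by $-\Theta$ when computing $[G]$. Applying $\Pi$ to $\Theta_\mu(N^2\tau)$ gives $\sum_{\lambda\in\Lambda}e(xQ(\lambda))e^{-2\pi yQ^+(\lambda)}$. Hence \eqref{eq:riemann} and the Chinese remainder theorem show that
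\[
-[G](\alpha)\doteq\mean_{\lambda\in\Lambda}e(\alpha Q(\lambda))
=\mean_{\lambda\in\Lambda}e(\beta Q(\lambda))\cdot\mean_{\lambda\in L}e(aQ(\lambda)/c).
\]
The first factor is $u$ by Lemma \ref{lem:uniform}. For the second, diagonalize $Q$ modulo $c$. The Gram determinant of $L$ is $|L'/L|$, so the product of the $n+2$ diagonal coefficients is $N$ times the square of a unit. The second factor is therefore $\chi(c)s^{n+2}=\chi(c)c^{-2}s^{n-2}$. This proves the first half of \eqref{eq:goal}.

For the second half we write
\[
y^2E(\alpha+iy)=\sum_{\substack{d>0\\(d,N)=1}}\frac{\chi(d)}{d}\,\bigg(y^2\sum_{\substack{t\in T\cap d\Z\\ t>0}}e(\alpha t)\,t\,e^{-2\pi ty}\bigg).
\]
The set $T\cap d\Z$ is a residue class modulo $Md$. The mean of $e(\alpha t)$ over it is $u$ if $c\mid d$, and it is $0$ otherwise, as then $Md\alpha\notin\Z$. By Riemann sums, the bracket tends to this mean divided by $4\pi^2Md$. Its absolute value is at most $dy^2/(2\sinh\pi dy)^2\leq1/d$, so dominated convergence gives
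\[
[E](\alpha)\doteq u\sum_{d>0,\ c\mid d}\frac{\chi(d)}{d^2}\doteq u\,\chi(c)\,c^{-2}.
\]
Here we have used that $\sum_{d>0}\chi(d)d^{-2}\geq2-\zeta(2)>0$. If $u=0$, we are done. Otherwise $M\beta\in\Z$. As $M$ is a square prime to $c$, we then get from \eqref{eq:riemann} that
\[
[\vartheta(M\tau)](\alpha)\doteq\mean_{j\in\Z}e(M\alpha j^2)=s,
\]
and \eqref{eq:goal} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We claim that if $g\in M_\kappa(\rho_L)$ has constant term $\frake_0$, then $b_g$ does not vanish identically on $\calS$. For positive $t\in T$, the $t$-th coefficient of $H$ is
\[
\sum_{\substack{z\in\Z^{n-2}\\ M|z|^2<t}}\sigma(t-M|z|^2)\gg_\eps t^{(n-2)/2}\cdot t^{1-\eps}=t^{\kappa-1-\eps},
\]
as we see by keeping the terms with $M|z|^2\leq t/2$ and using \eqref{eq:sigma}. For $\eps<1/5$ this outgrows the bound \eqref{eq:cusp}. By Proposition \ref{prop:key}, we have $b_g(t/N^2,\mu)\neq0$ for all large $t\in T$. The claim now follows from the choice of $T$.

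Regard the coefficients $b_g(m,\nu)$ as linear functionals on the finite dimensional $\Q$-vector space of those $g\in M_\kappa(\rho_L)$ which have rational coefficients. Let $I$ consist of $\calS$ and the indices $(0,\nu)$ with $\nu\neq0$. By the claim, $b_g(0,0)$ vanishes on the common kernel of the functionals indexed by $I$, so it lies in their span. Clearing denominators, we obtain a finite relation
\[
\sum_{(m,\nu)\in I\cup\{(0,0)\}}a(m,\nu)\,b_g(m,\nu)=0,\qquad a(m,\nu)\in\Z,\quad a(0,0)\neq0.
\]
By Theorem \ref{thm:duality}(ii) it holds for all $g\in M_\kappa(\rho_L)$. Since $b_g(m,\nu)=b_g(m,-\nu)$, Theorem \ref{thm:duality}(i) applies to
\[
P=\sum_{m,\nu} a(m,\nu)\,q^{-m}(\frake_\nu+\frake_{-\nu}).
\]
For the resulting $f$, the Borcherds product $\Psi(f)$ has weight $a(0,0)\neq0$ and divisor $\sum_{(m,\nu)\in\calS}a(m,\nu)Z(m,\nu)$. \qed

\subsection{Proof of Theorem \ref{thm:quot}}\label{sect:quot}

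Here $n\geq1$. We follow \cite[Section 3.2]{Br}, with a theta series in place of the Eisenstein series used there. Definite theta series serve a similar purpose for K3 lattices in \cite{BHK}.

By \cite[Corollary 1.10.2]{Ni}, there is a positive definite even lattice of some rank $r\equiv2-n\pmod 8$ with the same discriminant form as $L^-$. Let $\theta\in M_{r/2}(\rho_{L^-})$ be its theta series, and let $B$ be the largest of the leading exponents of its components. With the usual level one forms $E_4$ and $\Delta$, and a large integer $j$, put
\[
h=\theta\,E_4^{3j-(r+n-2)/8}\,\Delta^{-j}\in M^!_{1-n/2}(\rho_{L^-}).
\]
The three factors have non-negative integral coefficients, and those of $\Delta^{-j}$ are positive from $q^{-j}$ on. Hence all $c_h(l,\mu)$ are non-negative integers, and they are positive for $l\in\Z-Q(\mu)$ with $l\geq B-j$.

Given $\Psi(f)$, choose $j$ so that this range includes the principal part of $f$. For a large integer $a$, the principal parts of $f+ah$ and $ah$ are then non-negative. So $\Psi(f+ah)$ and $\Psi(ah)$ are holomorphic, and their quotient is $\Psi(f)$ up to a constant. \qed

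\begin{thebibliography}{McG}

\bibitem[BHK]{BHK} \emph{I. Barros, S. He, and P. Kiefer}, Finite generation of Noether--Lefschetz divisors and the slope of the moduli space of cubic fourfolds, preprint (2026), arXiv:2602.08463.

\bibitem[Bo1]{Bo1} \emph{R. E. Borcherds}, Automorphic forms with singularities on Grassmannians, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[Bo2]{Bo2} \emph{R. E. Borcherds}, The Gross--Kohnen--Zagier theorem in higher dimensions, Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem[Br]{Br} \emph{J. H. Bruinier}, Borcherds products with prescribed divisor, Bull. Lond. Math. Soc. \textbf{49} (2017), 979--987, arXiv:1607.08713.

\bibitem[BBK]{BBK} \emph{J. H. Bruinier, J. Burgos, and U. K\"uhn}, Borcherds products and arithmetic intersection theory on Hilbert modular surfaces, Duke Math. J. \textbf{139} (2007), 1--88.

\bibitem[BK]{BK} \emph{J. H. Bruinier and M. Kuss}, Eisenstein series attached to lattices and modular forms on orthogonal groups, Manuscripta Math. \textbf{106} (2001), 443--459.

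\bibitem[BM]{BM} \emph{J. H. Bruinier and M. M\"oller}, Cones of Heegner divisors, J. Algebraic Geom. \textbf{28} (2019), 497--517.

\bibitem[Ha]{Ha} \emph{G. H. Hardy}, On the representation of a number as the sum of any number of squares, and in particular of five, Trans. Amer. Math. Soc. \textbf{21} (1920), 255--284.

\bibitem[He]{He} \emph{E. Hecke}, Theorie der Eisensteinschen Reihen h\"oherer Stufe und ihre Anwendung auf Funktionentheorie und Arithmetik, Abh. Math. Sem. Univ. Hamburg \textbf{5} (1927), 199--224.

\bibitem[Ma]{Ma} \emph{D. Maulik}, Supersingular K3 surfaces for large primes, Duke Math. J. \textbf{163} (2014), 2357--2425.

\bibitem[McG]{McG} \emph{W. J. McGraw}, The rationality of vector valued modular forms associated with the Weil representation, Math. Ann. \textbf{326} (2003), 105--122.

\bibitem[Ni]{Ni} \emph{V. V. Nikulin}, Integral symmetric bilinear forms and some of their applications, Math. USSR Izv. \textbf{14} (1980), 103--167.

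\bibitem[Ra]{Ra} \emph{R. A. Rankin}, Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions II, Proc. Cambridge Philos. Soc. \textbf{35} (1939), 357--372.

\bibitem[Si]{Si} \emph{C. L. Siegel}, \"Uber die analytische Theorie der quadratischen Formen, Ann. of Math. \textbf{36} (1935), 527--606.

\end{thebibliography}
\end{document}
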